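\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sh}{\mathrm{S}}
\newcommand{\Mea}{\mathrm{M}}
\newcommand{\Tea}{\mathrm{T}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\begin{document}

\title[Triple Representation Theorem without orthocompleteness]
{Triple Representation Theorem for homogeneous effect algebras without orthocompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

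\begin{abstract}
We study when a homogeneous sharply dominating effect algebra $E$ is determined by the triple formed by its sharp elements, its meager elements and the order between them. First, we prove the Triple Representation Theorem with no completeness or Archimedean assumption. It holds whenever any two meager elements have a maximal lower bound, hence for every sharply dominating lattice effect algebra, and more generally in a class properly containing the TRT-effect algebras. Under the Riesz decomposition property we give a necessary and sufficient condition. Second, we show that the unrestricted theorem is false. Continuum many non-isomorphic homogeneous sharply dominating effect algebras can share a triple, even if they are $\kappa$-orthocomplete for a prescribed cardinal $\kappa$.
\end{abstract}

\maketitle

\section*{Introduction}

Effect algebras \cite{FB} place orthomodular lattices, MV-algebras and the effects of a Hilbert space in one algebraic framework. If an effect algebra $E$ is sharply dominating, each of its elements is, in exactly one way, the sum of a sharp element and a meager one. The sharp elements form an effect algebra $\Sh(E)$, the meager ones form a generalized effect algebra $\Mea(E)$, and a map $h$ records which meager elements lie below a given sharp element. A Triple Representation Theorem asserts that $(\Sh(E),\Mea(E),h)$ determines $E$.

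Jen\v{c}a \cite{J2} proved such a theorem for complete lattice effect algebras. Niederle and Paseka extended it to sharply dominating Archimedean atomic lattice effect algebras \cite{NP1} and to homogeneous meager-orthocomplete sharply dominating effect algebras \cite{NP2}. In \cite{NP3} they carried the proof over to TRT-effect algebras, which are defined by postulating the two properties on which that proof rests. These results leave open whether homogeneity and sharp domination suffice by themselves, even for lattices.

This paper has two goals. First, in Section~\ref{s:trt} we prove the theorem for a class of effect algebras that we call tame. It contains all the classes above, all sharply dominating lattice effect algebras, and all homogeneous sharply dominating effect algebras in which any two meager elements have a maximal lower bound. In Section~\ref{s:rdp} we find the exact obstruction for effect algebras with the Riesz decomposition property. Second, in Section~\ref{s:limits} we disprove the theorem for the class of all homogeneous sharply dominating effect algebras. In particular, orthocompleteness cannot be weakened to $\kappa$-orthocompleteness for any cardinal $\kappa$. Our examples also show that no hypothesis of the theorem in Section~\ref{s:trt} can be omitted.

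The plan of recovering $\wh x\ominus x$ from the triple and then adding pairs of elements is taken from \cite{J2,NP2}. The description of $\wh x\ominus x$ used there is not valid in all sharply dominating MV-effect algebras (Example~\ref{ex:perfect}). We replace it by a symmetric one, and we replace the arguments with infinite sums by finite ones.

\section{Preliminaries and basic facts}

We refer to \cite{DP} for the elementary arithmetic of effect algebras.

\begin{definition}[\cite{FB}]
An \emph{effect algebra} is a set $E$ with distinct elements $0,1$ and a commutative and associative partial operation $\oplus$ such that each $x$ has exactly one $x'$ with $x\oplus x'=1$, and $1\oplus x$ exists only for $x=0$.
\end{definition}

We call $x,y$ \emph{orthogonal}, and write $x\perp y$, if $x\oplus y$ exists. If $x\oplus z=y$, we write $x\le y$ and $z=y\ominus x$. The operation $\oplus$ is cancellative, and $x\perp y$ iff $x\le y'$. The formula $x\wedge y=0$ says that $0$ is the only lower bound of $x,y$. Thus a lower bound $p$ of $x,y$ is maximal iff $(x\ominus p)\wedge(y\ominus p)=0$.

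An effect algebra is an \emph{orthoalgebra} if $x\perp x$ implies $x=0$. It is \emph{Archimedean} if $0$ is the only element all of whose multiples exist. A family is \emph{orthogonal} if all its finite partial sums exist, and their supremum, if there is one, is its \emph{sum}. The algebra is \emph{$\kappa$-orthocomplete} if every orthogonal family of cardinality at most $\kappa$ has a sum.

\begin{definition}[\cite{J1}]
An effect algebra has the \emph{Riesz decomposition property} (RDP) if $t\le a\oplus b$ implies $t=t_1\oplus t_2$ for some $t_1\le a$, $t_2\le b$. It is \emph{homogeneous} if this holds whenever $t\le a\oplus b\le t'$. A \emph{block} is a maximal sub-effect algebra with RDP. An \emph{MV-effect algebra} is a lattice effect algebra with RDP.
\end{definition}

Put $N(x)=[0,x]\cap[0,x']$. An element $x$ is \emph{sharp} if $N(x)=\{0\}$, and \emph{meager} if $0$ is the only sharp element below it. These elements form the sets $\Sh(E)$ and $\Mea(E)$. The set $\Mea(E)$ is a downset. We equip it with those sums that exist in $E$ and are meager. Following \cite{Tk}, we say that $\Mea(E)$ has the \emph{maximality property} if any two of its elements have a maximal lower bound.

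\begin{statement}[{\cite[Proposition 2.3]{J1}, \cite[Proposition 2]{J2}}]\label{st:hom}
Orthoalgebras, lattice effect algebras and effect algebras with RDP are homogeneous. In a homogeneous effect algebra $E$ the following hold.
\begin{enumerate}
\item If $t\le a_1\oplus\dots\oplus a_n\le t'$, then $t=t_1\oplus\dots\oplus t_n$ for some $t_i\le a_i$.
\item Any two orthogonal elements lie in a common block.
\item $\Sh(E)$ is a sub-effect algebra of $E$.
\end{enumerate}
\end{statement}

\begin{definition}[\cite{Gu}]
An effect algebra is \emph{sharply dominating} if every $x$ has a least sharp upper bound $\wh x$. Equivalently, every $x$ has a greatest sharp lower bound $\wt x$.
\end{definition}

\begin{statement}[{\cite[Proposition 15]{J2}}]\label{st:dec}
In a sharply dominating effect algebra, $x=\wt x\oplus(x\ominus\wt x)$ is the only way of writing $x$ as the sum of a sharp and a meager element.
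\end{statement}

The \emph{triple} of $E$ is $(\Sh(E),\Mea(E),h)$, where $h(s)=\{x\in\Mea(E)\mid x\le s\}$. An \emph{isomorphism of triples} consists of isomorphisms of partial algebras $\alpha:\Sh(E)\to\Sh(F)$ and $\beta:\Mea(E)\to\Mea(F)$ with $\beta(h(s))=h(\alpha(s))$ for all $s$.

From here to the end of Section~\ref{s:trt}, $E$ is homogeneous and sharply dominating. For meager $x$ we put $R(x)=\wh x\ominus x$. The facts in the next lemma are essentially known (cf.\ \cite[Section 2]{NP2}), and we include their short proofs.

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item Let $x\le e\in\Sh(E)$. Then $e\ominus x$ is meager iff $\wh x=e$. Hence $R$ is an involution of $\Mea(E)$ and $\wh{R(x)}=\wh x$. If $x,y$ are meager and $x\oplus y$ is sharp, then $y=R(x)$.
\item If $\wh x\perp\wh y$, then $\wh{x\oplus y}=\wh x\oplus\wh y$.
\item If $u$ is sharp and $u\perp r$, then $N(u\oplus r)=N(r)$.
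\item If $x\le e\in\Sh(E)$, then $N(x)=[0,x]\cap[0,e\ominus x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): A sharp $v$ satisfies $v\le e\ominus x$ iff $v\le e$ and $\wh x\le e\ominus v$. So $e\ominus\wh x$ is the greatest sharp element below $e\ominus x$. The other claims follow from this.

(ii): The element $g=\wh{x\oplus y}$ lies above $\wh x$ and $\wh y$ and below $\wh x\oplus\wh y$. Hence $(\wh x\oplus\wh y)\ominus g$ lies below $\wh y$ and below $g'\le(\wh y)'$, so it is $0$.

(iii): Let $t\in N(u\oplus r)$. Then $t=t_1\oplus t_2$ with $t_1\le u$ and $t_2\le r$. Since $t\le u'$, we have $t_1=0$. Thus $t\le r$, and clearly $t\le r'$. As $r'=u\oplus(u\oplus r)'$, the same argument gives $N(r')\subseteq N((u\oplus r)')$, which is the reverse inclusion.

(iv): By (iii), $N(x)=N(x')=N(e'\oplus(e\ominus x))=N(e\ominus x)$. This gives one inclusion. The other holds because $e\ominus x\le x'$.
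\end{proof}

\begin{definition}
For meager $x,z$ we write $z\ll x$ if $z\le x$ and $\wh{x\ominus z}=\wh x$. Meager elements $x,y$ are \emph{twins}, written $x\sim y$, if $\wh x=\wh y$ and $\{z\mid z\ll x\}=\{z\mid z\ll y\}$.
\end{definition}

\begin{lemma}[{cf.\ \cite[Lemma 4.2]{NP2}}]\label{l:ll}
Let $x,z$ be meager. Then $x\oplus z$ exists and belongs to $h(\wh x)$ iff $z\ll R(x)$.
\end{lemma}

\begin{proof}
The sum exists and lies below $\wh x$ iff $z\le R(x)$. It then equals $\wh x\ominus(R(x)\ominus z)$, and Lemma~\ref{l:basic}(i) applies.
\end{proof}

\section{Tame homogeneous effect algebras}

\begin{definition}
A homogeneous sharply dominating effect algebra is \emph{tame} if it satisfies the following conditions.
\begin{itemize}
\item[(T1)] If $a\perp b$, then $\wt{a\oplus b}=a_1\oplus b_1$ for some $a_1\le a$, $b_1\le b$.
\item[(T2)] For each meager $x$ there is $t\in N(x)$ with $\wh t=\wh x$.
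\item[(T3)] Any two orthogonal twins have a maximal lower bound.
\end{itemize}
\end{definition}

Note that (T1) follows from RDP, and that (T1) and (T2) are automatic when $\Sh(E)=\{0,1\}$.

\begin{lemma}\label{l:key}
Let $a_1\oplus\dots\oplus a_n=u\oplus r$, where $u$ is sharp and $r$ is meager. If $a_i\wedge r=0$ for all $i$, then $r=0$.
\end{lemma}

\begin{proof}
Let $t\in N(r)=N(u\oplus r)$. By Statement~\ref{st:hom}(i), $t$ is a sum of elements $t_i\le a_i$. Each $t_i$ lies below $r$, so $t=0$. Thus $r$ is both sharp and meager.
\end{proof}

\begin{lemma}\label{l:split}
Assume {\rm(T1)}, and let $k\oplus a_1\oplus\dots\oplus a_n=e\in\Sh(E)$. Then there are decompositions $a_i=b_i\oplus c_i$ such that
\[
k\oplus b_1\oplus\dots\oplus b_n=\wh k,\qquad c_1\oplus\dots\oplus c_n=e\ominus\wh k .
\]
\end{lemma}

\begin{proof}
We have $a_1\oplus\dots\oplus a_n=u\oplus r$, where $u=e\ominus\wh k$ is sharp and $r=\wh k\ominus k$ is meager. Apply (T1) to $a_1$ and the sum of the other terms. We obtain $a_1=b_1\oplus c_1$ with $b_1\le r$ and $c_1\le u$. Then
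\[
c_1\oplus a_2\oplus\dots\oplus a_n=u\oplus(r\ominus b_1),
\]
and $r\ominus b_1$ is meager. Treating $a_2,\dots,a_n$ in the same way, we arrive at $c_1\oplus\dots\oplus c_n=u\oplus r_0$, where all $c_i\le u$ and $r=b_1\oplus\dots\oplus b_n\oplus r_0$. Since $r_0\le u'$, we have $c_i\wedge r_0=0$ for all $i$. By Lemma~\ref{l:key}, $r_0=0$.
\end{proof}

\begin{lemma}\label{l:full}
Assume {\rm(T1)}. If $x$ is meager and $t$ is a maximal element of $N(x)$, then $\wh t=\wh x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}(iv), $x=t\oplus a$ and $R(x)=t\oplus b$ with $a\wedge b=0$. Lemma~\ref{l:split}, applied to $t\oplus t\oplus a\oplus b=\wh x$ with $k=t$, gives $\wh x\ominus\wh t=t_0\oplus a_0\oplus b_0$ with $t_0\le t$, $a_0\le a$, $b_0\le b$. The element $t_0$ lies below $\wh t$ and $(\wh t\,)'$, so $t_0=0$. Now Lemma~\ref{l:basic}(iv) yields $N(a_0)=N(b_0)=[0,a_0]\cap[0,b_0]=\{0\}$. Hence the meager elements $a_0,b_0$ are sharp, and both are $0$.
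\end{proof}

\begin{proposition}\label{p:max}
If $\Mea(E)$ has the maximality property, then $E$ is tame.
\end{proposition}

\begin{proof}
Let $a\oplus b=u\oplus r$ with $u$ sharp and $r$ meager. To prove (T1), we may remove $\wt a$ and $\wt b$ and assume that $a,b$ are meager. Let $p$ be a maximal lower bound of $a,r$, and let $q$ be a maximal lower bound of $b,r\ominus p$. Put $r_0=r\ominus(p\oplus q)$. Then
\[
(a\ominus p)\oplus(b\ominus q)=u\oplus r_0,\qquad (a\ominus p)\wedge r_0=(b\ominus q)\wedge r_0=0 .
\]
By Lemma~\ref{l:key}, $r_0=0$, which proves (T1). For meager $x$, the set $N(x)$ consists of the lower bounds of the meager elements $x$ and $R(x)$. So (T2) follows from Lemma~\ref{l:full}. Condition (T3) is immediate.
\end{proof}

In our notation, $E$ is a \emph{TRT-effect algebra} \cite{NP3} if it has the following two properties.
\begin{itemize}
\item[(a)] If $B$ is a block and $x\in B$, then $[\wt x,x]\subseteq B$.
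\item[(b)] For each meager $x$, the element $R(x)$ is the only meager $y$ such that $\wh y=\wh x$, the element $x\oplus(y\ominus(x\wedge y))$ exists and belongs to $h(\wh x)$, and for all $z\in h(\wh x)$ we have $x\oplus z\in h(\wh x)$ iff $z\ll y$.
\end{itemize}

\begin{proposition}\label{p:TRT}
Every TRT-effect algebra is tame.
\end{proposition}

\begin{proof}
If $a\perp b$, a block containing $a,b$ also contains $\wt{a\oplus b}$. The RDP of this block gives (T1). By (b), $x\wedge R(x)$ exists for each meager $x$, so Lemma~\ref{l:full} gives (T2).

Let $a,b$ be orthogonal twins. Apply Lemma~\ref{l:split} to $a\oplus b\oplus(a\oplus b)'=1$ with $k=a$. As $b\le\wh a$, the part of $b$ below $(\wh a)'$ is $0$. Hence $b\le R(a)$. By Lemma~\ref{l:ll}, $y=b$ satisfies the conditions in (b) for $x=R(a)$. Therefore $b=R(x)=a$, and (T3) holds.
\end{proof}

\begin{example}\label{ex:perfect}
Let $E$ be the interval $[0,(1,0,0)]$ in the lexicographic product of $\Z$ and the coordinatewise ordered group $\Z^2$. It is an MV-effect algebra with $\Sh(E)=\{0,1\}$, so it is tame. Its atoms $p=(0,1,0)$ and $q=(0,0,1)$ are twins, and both lie below $x=p'$. Hence both satisfy the conditions in (b) for $x$, and $E$ is not a TRT-effect algebra.
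\end{example}

Thus distinct twins occur even in MV-effect algebras. The next lemma controls them.

\begin{lemma}\label{l:twin}
Assume {\rm(T1)}. Let $g\oplus d$ and $g\oplus d^*$ be twins, and put $e=\wh{g\oplus d}$. If $g\oplus d\oplus d^*\le e$ and $d\wedge d^*=0$, then $g\wedge d^*=0$.
\end{lemma}

\begin{proof}
Let $k\le g,d^*$, and put $f=\wh k$. Apply Lemma~\ref{l:split} to $k$, $g\ominus k$, $d$, $d^*$ and $e\ominus(g\oplus d\oplus d^*)$. We obtain
\[
g=k\oplus g_1\oplus g_2,\qquad d=d_1\oplus d_2,\qquad d^*=d_1^*\oplus d_2^*,
\]
where $k\oplus g_1\oplus d_1\oplus d_1^*\le f$ and $g_2\oplus d_2\oplus d_2^*\le e\ominus f$. By Lemma~\ref{l:basic}(ii), for $v_1\le f$ and $v_2\le e\ominus f$,
\begin{equation}\label{e:supp}
\wh{v_1\oplus v_2}=e\quad\text{iff}\quad \wh{v_1}=f\ \text{ and }\ \wh{v_2}=e\ominus f .
\end{equation}
In particular, $v=g_2\oplus d_2$ and $v^*=g_2\oplus d_2^*$ satisfy $\wh v=\wh{v^*}=e\ominus f$.

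We have $k\le d_1^*\oplus d_2^*\le g'\le k'$ and $k\wedge d_2^*=0$. By homogeneity $k\le d_1^*$, so $\wh{d_1^*}=f$. The difference of $g\oplus d^*$ and $k\oplus g_1$ is $d_1^*\oplus v^*$. Hence $k\oplus g_1\ll g\oplus d^*$ by \eqref{e:supp}, and therefore $k\oplus g_1\ll g\oplus d$. Here the difference is $d_1\oplus v$, so \eqref{e:supp} gives $\wh{d_1}=f$.

Next, $g_1\oplus d_1\ll g\oplus d$, since the difference is $k\oplus v$. Hence $g_1\oplus d_1\le g\oplus d^*$. Cancelling $g_1$, we get
\[
d_1\le k\oplus g_2\oplus d^*\le d_1' .
\]
Now $d_1\wedge k=d_1\wedge d^*=0$ because $d\wedge d^*=0$, and $d_1\wedge g_2=0$ because $f$ is sharp. By Statement~\ref{st:hom}(i), $d_1=0$. Thus $f=0$ and $k=0$.
\end{proof}

\section{Triple Representation Theorem for tame effect algebras}\label{s:trt}

We now prove our main result.

\medskip
\noindent{\bfseries Triple Representation Theorem.}
\emph{Let $E$ and $F$ be tame effect algebras. Every isomorphism of the triple of $E$ onto the triple of $F$ extends to a unique isomorphism of $E$ onto $F$.}
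\medskip

To rebuild $E$ we need to express three things in terms of the triple.
\begin{itemize}
\item[(M1)] The map $x\mapsto\wh x$ on $\Mea(E)$.
\item[(M2)] The relation $\ll$.
\item[(M3)] The map $R$.
\end{itemize}
The element $\wh x$ is the least $s\in\Sh(E)$ with $x\in h(s)$. This settles (M1), and with it (M2). The next proposition settles (M3).

\begin{proposition}\label{p:R}
Let $E$ be tame, $x\in\Mea(E)$ and $e=\wh x$. Then $R(x)$ is the only $y\in\Mea(E)$ with the following properties.
\begin{enumerate}
\item $\wh y=e$, and there is $t\le x,y$ with $\wh t=e$.
\item For all meager $z$, $x\oplus z\in h(e)$ iff $z\ll y$.
\item For all meager $z$, $y\oplus z\in h(e)$ iff $z\ll x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The element $R(x)$ satisfies (i) by (T2) and Lemma~\ref{l:basic}. It satisfies (ii) and (iii) by Lemma~\ref{l:ll}.

Conversely, let $y$ and $t$ satisfy (i)--(iii). By Lemma~\ref{l:ll}, $y\sim R(x)$ and $x\sim R(y)$. Put $a=y\ominus t$ and $b=x\ominus t$. Since $a\ll y$, the element $c=x\oplus a$ belongs to $h(e)$, and $\wh c=e$. Put $t^*=R(c)$. Then $\wh{t^*}=e$ and
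\[
e=a\oplus b\oplus t\oplus t^*,\qquad R(x)=a\oplus t^*,\qquad R(y)=b\oplus t^* .
\]
Consequently
\begin{equation}\label{e:twins}
a\oplus t\sim a\oplus t^*,\qquad b\oplus t\sim b\oplus t^* .
\end{equation}
It suffices to show that $t=t^*$.

We have $z\ll t$ iff $a\oplus z\ll a\oplus t$, and likewise for $t^*$. By \eqref{e:twins}, the orthogonal elements $t,t^*$ are twins. So (T3) provides $p,d,d^*$ with $t=p\oplus d$, $t^*=p\oplus d^*$ and $d\wedge d^*=0$.

Suppose that $d^*\ne0$. Being meager, $d^*$ is not sharp, so there is a non-zero $k_0\in N(d^*)$. By Lemma~\ref{l:basic}(iv),
\[
k_0\le e\ominus d^*=a\oplus b\oplus p\oplus p\oplus d\le k_0' .
\]
As $k_0\wedge d=0$, Statement~\ref{st:hom}(i) yields a non-zero $k\le k_0$ lying below $a$, $b$ or $p$. Thus $g\wedge d^*=0$ fails for $g=a\oplus p$ or for $g=b\oplus p$. In either case $g\oplus d\oplus d^*\le e$, and $g\oplus d\sim g\oplus d^*$ by \eqref{e:twins}. This contradicts Lemma~\ref{l:twin}.

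Hence $d^*=0$. The argument is symmetric in $t$ and $t^*$, so $d=0$ as well.
\end{proof}

The following construction is a variant of \cite[Theorem 4.4]{NP2}.

\begin{theorem}\label{t:T}
Let $E$ be a homogeneous sharply dominating effect algebra, and let
\[
\Tea(E)=\{(s,m)\in\Sh(E)\times\Mea(E)\mid m\in h(s')\}.
\]
Put $(s_1,m_1)\oplus(s_2,m_2)=(s,m)$ if there is $c\in\Mea(E)$ such that
\begin{enumerate}
\item $c\le m_1$ and $R(c)\le m_2$,
\item $s=s_1\oplus s_2\oplus\wh c$ in $\Sh(E)$,
\item $m=(m_1\ominus c)\oplus(m_2\ominus R(c))$ in $\Mea(E)$,
\item $m\in h(s')$.
\end{enumerate}
This defines a partial operation on $\Tea(E)$. The bijection $\varphi:E\to\Tea(E)$ given by $\varphi(x)=(\wt x,x\ominus\wt x)$ is an isomorphism if and only if $E$ satisfies {\rm(T1)}.
\end{theorem}

\begin{proof}
By Statement~\ref{st:dec}, $\varphi$ is a bijection. Let $\varphi(x_i)=(s_i,m_i)$ for $i=1,2$.

Suppose that $c$ satisfies (i)--(iv). Then $s\oplus m$ exists in $E$. Substituting $\wh c=c\oplus R(c)$ and rearranging, we see that $x_1\oplus x_2$ exists and equals $s\oplus m$. So $(s,m)=\varphi(x_1\oplus x_2)$, independently of $c$. Moreover,
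\[
\wt{x_1\oplus x_2}=(s_1\oplus c)\oplus(s_2\oplus R(c)).
\]
Hence (T1) holds if $\varphi$ is an isomorphism.

Conversely, assume (T1) and let $x_1\perp x_2$. Write $m_1\oplus m_2=u\oplus m$ with $u$ sharp and $m$ meager. By (T1), $u=c\oplus c^*$ with $c\le m_1$ and $c^*\le m_2$. By Lemma~\ref{l:basic}(i), $c^*=R(c)$ and $u=\wh c$. Since $x_1\oplus x_2=(s_1\oplus s_2\oplus u)\oplus m$, conditions (i)--(iv) hold.
\end{proof}

\begin{proof}[Proof of the Triple Representation Theorem]
An isomorphism of triples $(\alpha,\beta)$ preserves (M1) and (M2). By Proposition~\ref{p:R} it preserves $R$. It therefore induces an isomorphism $\Tea(E)\to\Tea(F)$. By Theorem~\ref{t:T}, the map $s\oplus m\mapsto\alpha(s)\oplus\beta(m)$ is an isomorphism $E\to F$. No other additive map extends $\alpha$ and $\beta$.
\end{proof}

\begin{corollary}\label{c:main}
Let $E$ be a sharply dominating lattice effect algebra or, more generally, a homogeneous sharply dominating effect algebra such that $\Mea(E)$ has the maximality property. Then the triple of $E$ determines $E$ up to isomorphism among all homogeneous sharply dominating effect algebras.
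\end{corollary}

\begin{proof}
If the triple of $F$ is isomorphic to that of $E$, then $\Mea(F)$ has the maximality property too. Both algebras are tame by Proposition~\ref{p:max}.
\end{proof}

\begin{remark}
If $E$ is meager-orthocomplete, that is, if all bounded orthogonal families in $\Mea(E)$ have sums there, then $\Mea(E)$ has the maximality property \cite[Proposition 3.13]{NP2}. So Corollary~\ref{c:main} contains the representation theorems of \cite{J2,NP1,NP2}. The theorem of \cite{NP3} follows from ours by Proposition~\ref{p:TRT}.
\end{remark}

\section{Effect algebras with the Riesz decomposition property}\label{s:rdp}

\begin{statement}[{\cite[Section 1.7]{DP}, \cite[Chapters 2 and 8]{Go}}]
An effect algebra $E$ has RDP iff it is an interval $[0,u]$ in a partially ordered abelian group $G$ with the Riesz interpolation property. One may take $u$ to be an order unit. In that case $\Sh(E)$ is a Boolean algebra, and for each sharp $s$ the ordered group $G$ is the direct sum of the convex subgroups $G_s$ and $G_{s'}$ generated by $s$ and $s'$. The projections $\pi_s:G\to G_s$ satisfy $\pi_s\pi_r=\pi_{s\wedge r}$, and $\pi_sx=x\wedge s$ for $x\in E$.
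\end{statement}

Let $E=[0,u]$ be as above and sharply dominating. For sharp $e$ put $M_e=\{x\in\Mea(E)\mid\wh x=e\}$. We call $g\in G$ a \emph{shift} if $M_e+g=M_e\neq\emptyset$ for some $e$. Shifts are a local analogue of the pseudo-zeros of Riesz groups \cite{Fu}.

\begin{theorem}\label{t:rdp}
For a sharply dominating effect algebra $E$ with RDP, the following conditions are equivalent.
\begin{enumerate}
\item Every isomorphism of the triple of $E$ onto the triple of a sharply dominating effect algebra $F$ with RDP extends to an isomorphism $E\to F$.
\item The only shift is $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii)$\implies$(i): Identify the two triples, and let $R_F$ be the map $R$ of $F$. For $x,y\in M_e$ we have $x\oplus R_F(x)=y\oplus R_F(y)$ in $F$. By RDP these two sums have a common refinement. It expresses each of $x,R_F(x),y,R_F(y)$ as a sum in $\Mea(E)$, and so $x+R_F(x)=y+R_F(y)$ in $G$. Thus
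\[
g=x+R_F(x)-e=R_F(x)-R(x)
\]
does not depend on $x\in M_e$. Since $R$ and $R_F$ permute $M_e$, the element $g$ is a shift. Hence $R_F=R$, and Theorem~\ref{t:T} applies to both algebras.

(i)$\implies$(ii): Let $M_e+g=M_e\ne\emptyset$ with $g\ne0$. Then $g\in G_e$. The algebra $E$ is the product of $[0,e]$ and $[0,e']$, and the triple of a product is formed coordinatewise. So we may assume that $e=u$. We show that $F=[0,u+g]$ has the same triple as $E$.

For sharp $s$ put $g_s=\pi_sg$ and $s^*=s+g_s$. Since $M_u=M_s+M_{s'}$, each $M_s$ is non-empty and $M_s+g_s=M_s$. Therefore
\begin{equation}\label{e:star}
s^*-m=R(m)+g_s\in M_s\qquad(m\in M_s).
\end{equation}
In particular $s^*\ge0$, and $s^*\in G_r$ iff $s\le r$. We have $s^*+(s')^*=u+g$ with the summands in $G_s$ and $G_{s'}$. So $s^*$ is sharp in $F$, and $\Mea(E)\subseteq F$ by \eqref{e:star}. An element of $F$ lies below $s^*$ iff it belongs to $G_s$.

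\emph{Each $x\in F$ has the form $s^*+m$ with $m\in h(s')$.} By \eqref{e:star}, $u+g$ is a sum of two elements of $\Mea(E)$. Hence $y=u+g-x$ equals $y_1+y_2$ for some $y_1,y_2\in\Mea(E)$. Put $f=\wh{y_1}\vee\wh{y_2}$ and $m_0=y_1+\pi_{(\wh{y_1})'}y_2$. Then $m_0\in M_f$ and $m_0\le y\in G_f$. Thus $\pi_{f'}x=(f')^*$ and
\[
0\le\pi_fx=f^*-y\le f^*-m_0\in M_f .
\]
So we may take $s=f'$ and $m=\pi_fx$.

\emph{If $m\ne0$, then $x=s^*+m$ is not sharp in $F$.} Choose a non-zero $t\le m,R(m)$, and put $r=\wh t$. Then $t\le x$ and
\[
0<t+g_r\le\pi_r(R(m)+g_{\wh m})\le(\wh m)^*-m\le u+g-x .
\]
Also $t-g_r\ge0$, so $t+g_r\le t+t$. By Riesz decomposition, $t+g_r$ and $t$ have a lower bound greater than $0$. It lies below both $x$ and $u+g-x$.

It follows that $s\mapsto s^*$ is an isomorphism $\Sh(E)\to\Sh(F)$. The least sharp element of $F$ above $s^*+m$ is $(s\vee\wh m)^*$, so $F$ is sharply dominating. If $s^*\le m\in\Mea(E)$, then $s^*\in M_s$, and \eqref{e:star} gives $0\in M_s$, that is, $s=0$. Hence $\Mea(F)=\Mea(E)$, with the same sums, and $h(s^*)=h(s)$. This isomorphism of triples does not extend, because $R_F=R+g$ on $M_u$.
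\end{proof}

\begin{example}\label{ex:dyadic}
Order $G=\Z[\frac12]\times\Z$ by declaring $(\xi,n)>0$ iff $\xi>0$. This group has interpolation. Indeed, if $a_1,a_2\le b_1,b_2$, then either some $a_i$ equals some $b_j$ and lies between the two pairs, or a dyadic first coordinate can be chosen strictly between them.

The intervals $[0,(1,0)]$ and $[0,(1,1)]$ are Archimedean, have RDP, and have only trivial sharp elements. In both, the meager elements are $0$ and the pairs $(\xi,n)$ with $0<\xi<1$, so the triples agree. The algebras are not isomorphic, since the unit has the form $x\oplus x$ only in the first. Both satisfy (T1) and (T2), so (T3) cannot be omitted from the Triple Representation Theorem.
\end{example}

\section{Effect algebras with a common triple}\label{s:limits}

We use a simple case of Greechie's pasting \cite{Gr}. Let $P$ be a set of \emph{points}. Let a family of three-element multisets of points, called \emph{lines}, be given, such that each two-element multiset lies in at most one line. On the set $\{0,1\}\cup P\cup\{p'\mid p\in P\}$ define the commutative operation whose only sums are
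\[
0\oplus x=x,\qquad p\oplus p'=1,\qquad p\oplus q=r'\ \text{ if $\{p,q,r\}$ is a line.}
\]
Three non-zero elements have a sum exactly when they form a line, and the sum is then $1$. So we obtain an effect algebra. It is an orthoalgebra if no line has a repeated point.

We also fix an MV-effect algebra $A$ of functions with pointwise operations, a morphism $q:A\to Q$, and elements $g_1,g_2,g_3\in A$, in one of two ways.
\begin{itemize}
\item[(A)] $A$ consists of the continuous $f:[1,3]\to[0,1]$ with $f(1),f(2),f(3)\in\{0,1\}$. Put $Q=\{0,1\}^3$, $q(f)=(f(1),f(2),f(3))$ and $g_i(\xi)=\max(0,1-|\xi-i|)$.
\item[(B)] Let $\kappa$ be an infinite cardinal, $|I|>\kappa$ and $Q=\{0,\frac13,\frac23,1\}$. Then $A$ consists of the $f:I\to Q$ that are constant outside a set of cardinality at most $\kappa$. Let $q(f)$ be this constant, and let $g_i=\frac13$.
\end{itemize}
In both cases $A$ is sharply dominating, $q$ preserves meets, and $q(\Sh(A))=\{0,1\}$. Moreover $g_1\oplus g_2\oplus g_3=1$ and $q(g_i)\notin\{0,1\}$. Put $J=q^{-1}(0)$. If $f$ is not sharp, then $N(f)$ contains a non-zero element of $J$. Each element of $J$ is a finite sum of elements $j\in J$ with $j\le j'$.

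\begin{lemma}\label{l:pull}
Let $L$ be an orthoalgebra and $\mu:L\to Q$ a morphism. The sub-effect algebra
\[
E=\{(a,f)\in L\times A\mid\mu(a)=q(f)\}
\]
of $L\times A$ is Archimedean and homogeneous. An element $(a,f)$ is sharp iff $f$ is sharp. The finite sums of elements $t\in E$ with $t\le t'$ form the set $\{0\}\times J$.
\end{lemma}

\begin{proof}
If $t\le t'$, then $t=(0,j)$ with $j\in J$. This gives the Archimedean property and the last assertion. Suppose that also $t\le(a_1,f_1)\oplus(a_2,f_2)$. By the RDP of $A$, $j=j_1\oplus j_2$ with $j_i\le f_i$. Then $(0,j_i)\in E$ and $(0,j_i)\le(a_i,f_i)$, so $E$ is homogeneous. Finally, $N((a,f))=\{0\}\times(N(f)\cap J)$, which describes the sharp elements.
\end{proof}

\begin{theorem}\label{t:wild}
Let $\kappa$ be an infinite cardinal. For each of the following two conditions, there are $2^{\aleph_0}$ pairwise non-isomorphic Archimedean homogeneous sharply dominating effect algebras that satisfy it and have the same triple and the same map $R$.
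\begin{enumerate}
\item There are four sharp elements, {\rm(T2)} holds, and any two orthogonal elements have a meet.
\item The algebra is $\kappa$-orthocomplete.
\end{enumerate}
\end{theorem}

\begin{proof}
Use (A) for (i) and (B) for (ii). Let $V$ be the disjoint union of countably infinite sets $V_1,V_2,V_3$. Let $H\subseteq V_1\times V_2\times V_3$ be a set of triples, any two of which agree in at most one coordinate. Let $L_H$ be the orthoalgebra with points $u$ and $m_v,r_v$ $(v\in V)$ and with lines
\[
\{u,m_v,r_v\}\quad(v\in V),\qquad \{m_{v_1},m_{v_2},m_{v_3}\}\quad((v_1,v_2,v_3)\in H).
\]
Put $\mu(u)=0$, and for $v\in V_i$ put $\mu(m_v)=q(g_i)$ and $\mu(r_v)=q(g_i)'$. The values on each line add up to $1$, so this defines a morphism $\mu:L_H\to Q$. Note that $\mu^{-1}(0)=\{0,u\}$ and $\mu^{-1}(1)=\{u',1\}$. Let $E_H$ be the algebra of Lemma~\ref{l:pull}. Its underlying set and its sharp elements do not depend on $H$.

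\emph{$E_H$ is sharply dominating.} Let $(a,f)\in E_H$. If $q(\wh f\,)=0$, then $(a,\wh f\,)$ is its least sharp upper bound. If $q(\wh f\,)=1$, the least sharp upper bound is $(u',\wh f\,)$ when $a\le u'$, and $(1,\wh f\,)$ otherwise.

\emph{The triple and $R$ do not depend on $H$.} If $a\not\le u'$, then $u\le a$, and $(a,f)$ lies above the sharp element $(u,0)$. So every sharp or meager element has its first coordinate in
\[
W=\{0,u,u',1\}\cup\{m_v,r_v\mid v\in V\}.
\]
The lines coming from $H$ contribute only sums with values $m_v'\notin W$. Hence sums with values in $W$ do not depend on $H$, and neither do inequalities $a\le b$ with $b\in W$. These data determine $\Mea(E_H)$, both partial operations, $h$ and $R$.

\emph{$E_H$ determines $L_H$.} By Lemma~\ref{l:pull}, the set $K=\{0\}\times J$ is defined intrinsically in $E_H$. Two elements $x=(a,f)$ and $y=(b,g)$ have $a=b$ iff $x\ominus k=y\ominus l$ for some $k,l\in K$. For the non-trivial direction, take $(a,f\wedge g)$ as the common value. Each line lifts to three elements of $E_H$ with sum $1$: use $(u,0)$, $(m_v,g_i)$ and $(r_v,g_i')$ for $v\in V_i$. So $a\perp b$ in $L_H$ iff $a$ and $b$ have orthogonal lifts. It follows that an isomorphism $E_H\to E_{H'}$ induces an isomorphism $L_H\to L_{H'}$.

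The points and lines of $L_H$ are its atoms and its triples of atoms with sum $1$. For $X\subseteq\{2,3,\dots\}$, let $H_X$ consist, for each $n\in X$, of $n$ triples with a common first coordinate, with no other coincidences among coordinates. For $n\ge2$, some point of $L_{H_X}$ lies on exactly $n+1$ lines iff $n\in X$. Thus the algebras $E_{H_X}$ are pairwise non-isomorphic.

\emph{Case} (A). The sharp elements are $(0,0)$, $(u,0)$, $(u',1)$ and $(1,1)$. Let $(a,f)\perp(b,g)$. Every common lower bound has first coordinate $0$, and $q(f\wedge g)=0$ because $Q$ is Boolean. So $(0,f\wedge g)$ is the meet. If $x$ is meager and non-zero, every non-zero $t\in N(x)$ has $\wh t=(u',1)=\wh x$. Hence (T2) holds.

\emph{Case} (B). In an orthogonal family of cardinality at most $\kappa$, at most three members have a non-zero first coordinate. Let $a$ be the sum of the first coordinates and $f$ the pointwise sum of the second ones. Outside a set of cardinality at most $\kappa$ we have $f=\mu(a)$. So $(a,f)$ belongs to $E_H$ and is the sum of the family.
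\end{proof}

By part (i), condition (T1) cannot be omitted from the Triple Representation Theorem. The next three examples deal with (T2), homogeneity and sharp domination.

\begin{example}\label{ex:T2}
Use (B). Let $L$ have two points $p_1,p_2$ and no lines, let $\mu(p_i)=\frac13$, and form $E$ as in Lemma~\ref{l:pull}. Then $\wh{(a,f)}=(q(\wh f\,),\wh f\,)$, and $(a,f)$ is meager iff $f$ never takes the value $1$.

Suppose that $(a,f)\oplus(b,g)$ exists, and let $\chi$ be the indicator of the set where $f+g=1$. The greatest sharp element below this sum is $(0,f\chi)\oplus(0,g\chi)$ if $q(\chi)=0$, and $(a,f\chi)\oplus(b,g\chi)$ otherwise. So (T1) holds. For meager $(a,f)$ and $i\in I$, we have $(0,\frac13\chi_{\{i\}})\ll(a,f)$ iff $f(i)=\frac23$. Hence twins have the same second coordinate. Orthogonal twins therefore have first coordinate $0$ and are equal, so (T3) holds.

In every sum in $\Mea(E)$, one summand has first coordinate $0$. Consequently, exchanging $(p_1,f)$ with $(p_2,f)$ and fixing all other sharp and meager elements is an automorphism of the triple. It fixes $R(p_1,\frac13)=(p_1',\frac23)$ and moves $(p_1,\frac13)$, so it does not extend to $E$.
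\end{example}

\begin{example}\label{ex:nonhom}
Let $E$ have points $m_i,u_i$ and lines $\{m_i,m_i,u_i\}$ for $i=1,2,3$. It is a $14$-element lattice effect algebra, the horizontal sum of three copies of $\{0,\frac12,1\}\times\{0,1\}$. Let $F$ have the additional line $\{m_1,m_2,m_3\}$.

Both algebras are sharply dominating, with sharp elements $0,1,u_i,u_i'$ and meager elements $0,m_i$. In both, no two non-zero meager elements have a meager sum, $h(u_i)=\{0\}$ and $h(u_i')=\{0,m_i\}$. So the triples agree. But $F$ is not homogeneous, since $m_3\le m_1\oplus m_2=m_3'$ and $m_3\wedge m_1=m_3\wedge m_2=0$.
\end{example}

\begin{example}\label{ex:nondom}
Let $G$ consist of the pairs $(f,k)$, where $k\in\Z$ and $f$ is an eventually constant integer sequence, with final value $f_\infty$. Declare $(f,k)\ge0$ iff $f\ge0$ and $(f_\infty,k)\ge0$ lexicographically. This is a lattice-ordered group, so $E_\varepsilon=[0,(2,\varepsilon)]$ is an MV-effect algebra for $\varepsilon=0,1$.

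Its sharp elements are $(2\chi_Y,0)$ for finite $Y$ and $(2\chi_Y,\varepsilon)$ for cofinite $Y$. Its meager elements are the pairs $(f,k)\ge0$ with $f\le1$. Such a pair lies below the sharp element given by $Y$ iff $f$ vanishes outside $Y$ and either $k=0$ or $Y$ is cofinite. So $E_0$ and $E_1$ have isomorphic triples. The unit has the form $x\oplus x$ only in $E_0$. Thus sharp domination cannot be omitted even for MV-effect algebras.
\end{example}

\begin{remark}
Theorem~\ref{t:wild} and Examples~\ref{ex:dyadic} and \ref{ex:T2}--\ref{ex:nondom} show that each hypothesis of the Triple Representation Theorem is needed for the class as a whole. We do not claim that an individual effect algebra must be tame in order to be determined by its triple. An exact criterion is obtained here only under RDP (Theorem~\ref{t:rdp}).
\end{remark}

\end{document}
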